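\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[The hafnian of a Gaussian matrix]{Typical size and distribution of the hafnian of a complex Gaussian matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent The hafnian of a symmetric matrix $A$ of order $2n$ is the sum, over all perfect matchings of $\{1,\ldots,2n\}$, of the product of the entries $A_{ij}$ along the edges of the matching. Hafnians of random matrices have attracted much attention because they give the output probabilities of Gaussian boson sampling \cite{HKS}, just as permanents do in the model of Aaronson and Arkhipov \cite{AA}. Arguments for the hardness of these sampling problems depend on how a typical value compares with the root mean square. Low moments have been calculated (see \cite{EID}, \cite{FMP}), and polynomial anticoncentration has recently been proved, by Koehler and Leung \cite{KL} for permanents and by Pant \cite{Pa} and Zhao \cite{Zh} for hafnians. These results leave open both the typical size of the hafnian and its limiting distribution. In this paper we determine both, for matrices with independent complex Gaussian entries. The squared modulus of the hafnian is asymptotically log-normal, and is typically smaller than its mean by a factor $n^{\frac1{12}+o(1)}$. Moreover, apart from one standard Gaussian factor, the hafnian is asymptotic to an explicit function of singular values.

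A standard complex Gaussian is a variable with density $\pi^{-1}e^{-|z|^2}$. Throughout, $A$ is a symmetric matrix of order $2n$ whose entries above the diagonal are independent standard complex Gaussians, so that
$$
\E |\haf A|^2 = (2n-1)!! .
$$
The diagonal does not affect the hafnian. We fill it with further independent standard complex Gaussians multiplied by $\sqrt2$.

\begin{theorem}\label{thm1}
Let $t$ be a fixed real number. As $n\to\infty$,
$$
\Prob\Bigg( \frac{\log |\haf A|^2-\log (2n-1)!! +\frac1{12}\log n}{\sqrt{\frac16 \log n}} \le t\Bigg) \longrightarrow \frac{1}{\sqrt{2\pi}}\int_{-\infty}^t e^{-\frac{x^2}{2}}dx .
$$
\end{theorem}

In particular, the probability that $|\haf A|^2\ge n^{-a}(2n-1)!!$ tends to $0$ if $a<\frac1{12}$, and to $1$ if $a>\frac1{12}$. For comparison, the small ball estimate in \cite{Zh} (see also \cite{Pa}) gives
$$
\Prob\big(|\haf A|^2\le x\,(2n-1)!!\big)\le 2x\sqrt{n/\pi},
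$$
and together with Markov's inequality this places the threshold somewhere in $[0,\frac12]$.

The constants in Theorem \ref{thm1} are not the ones that low moments suggest. The squared modulus of the Pfaffian of a skew-symmetric complex Gaussian matrix of order $2n$ is distributed as a product of independent Gamma variables of shapes $1,3,\ldots,2n-1$. Its first two moments are $(2n-1)!!$ and $(2n)!$, exactly as for $|\haf A|^2$ (see \cite{FMP}). But it satisfies Theorem \ref{thm1} with $\frac14$ and $\frac12$ in place of $\frac1{12}$ and $\frac16$. Thus the logarithm of the hafnian has one third of the variance of its alternating counterpart.

Our second result identifies the source of the fluctuations. Put
$$
M=2n-1,\qquad d=2n-2,\qquad m=n-1,
$$
and let $B$ be the matrix of order $M$ obtained by deleting the last row and column of $A$. Let $\lambda_1\ge\ldots\ge\lambda_M$ be the eigenvalues of $BB^*/M$, and define $h_k$ and $Y$ by
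\begin{equation}\label{defH}
H(z)=\prod_{i=1}^M(1-z\lambda_i)^{-\frac12}=\sum_{k=0}^\infty h_kz^k,
\qquad Y=M^{m+1}\binom{2d}{d}^{-1}h_m .
\end{equation}
We shall see that $Y$ is the conditional expectation of $|\haf A|^2$ given the $\lambda_i$.

\begin{theorem}\label{thm2}
We may write
$$
\haf A=(1+\eta)\,\xi\,\sqrt{Y},
$$
where $\xi$ is a standard complex Gaussian independent of $B$, and where, for every fixed $\epsilon>0$, the probability that $|\eta|>n^{-\frac16+\epsilon}$ tends to zero.
\end{theorem}

Since $2kh_k=\sum_{j=1}^k h_{k-j}\tr\big((BB^*/M)^j\big)$, the quantity $Y$ can be found with polynomially many arithmetic operations. By Theorem \ref{thm2} it approximates $|\haf A|^2$ within a factor $C>1$ with limiting probability $e^{-1/C}-e^{-C}$. This does not conflict with the usual hardness conjectures, which concern small relative errors. Further, Shou, Miller and Galitski \cite{SMG} have shown that a rescaled principal block of order $o(\sqrt L)$ in the circular orthogonal ensemble of order $L$ is close in total variation to a symmetric Gaussian matrix. Hence our theorems also describe the probability of a given collision-free outcome in Gaussian boson sampling with $L$ equally squeezed modes and $2n=o(\sqrt L)$ photons.

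Theorem \ref{thm2} is proved by a second moment calculation in which the singular values of $B$ are held fixed. The duality between $GL_M$ and $GL_2$ turns this moment into a sum over a single integer, which can be estimated sharply. Such dualities were applied to moments of permanents by Nezami \cite{Ne}. The idea of comparing a discrete partition function with its average over rotations is used by Du and Huang \cite{DH} for the critical Sherrington--Kirkpatrick model. To pass to Theorem \ref{thm1}, we show that $Y$ is asymptotically proportional to the partition function of a bipartite spherical spin glass at exactly its critical temperature. The fluctuations of that partition function were found by Collins-Woodfin and Le \cite{CL}, whose theorem we quote. Our argument depends on unitary invariance, and we make no claim about real or non-Gaussian entries.

\section{Two propositions on regular spectra}

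\noindent Fix $0<\epsilon\le \frac1{100}$. We assume that $n$ is large in terms of $\epsilon$, and implied constants may depend on $\epsilon$ only. Let $\nu$ be the Marchenko--Pastur measure, with density $\frac1{2\pi}\sqrt{(4-x)/x}$ on $(0,4]$. We call a sequence $\lambda_1\ge\ldots\ge\lambda_M\ge0$ \emph{regular} if
\begin{equation}\label{reg}
\lambda_1\le 4+M^{-\frac23+\epsilon}\qquad\text{and}\qquad
\sup_{x\ge 0}\big|\#\{i:\lambda_i>x\}-M\nu((x,\infty))\big|\le M^{\epsilon}.
\end{equation}

\begin{lemma}\label{Wishart}
Let $X$ be an $M\times(M+1)$ matrix of independent standard real Gaussians. The sequence $\lambda=(\lambda_i)$ attached to $B$ has the same distribution as the spectrum of $XX^T/M$, and it is regular with probability $1-o(1)$.
\end{lemma}

\begin{proof}
The density of $B$ is proportional to $\exp(-\frac12\tr BB^*)$. The Takagi factorization $B=U\,\text{diag}(s_i)\,U^T$, with $U$ unitary and $s_i\ge0$, has Jacobian proportional to $\prod_i s_i\prod_{i<j}|s_i^2-s_j^2|$ (see \cite{Hua}). So the numbers $x_i=s_i^2$ have joint density proportional to $\prod_{i<j}|x_i-x_j|\prod_i e^{-x_i/2}$, which is the eigenvalue density of $XX^T$ (see \cite[Chapter 3]{Fo}).

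By Johnstone's theorem \cite{Jo}, $M^{\frac23}(\lambda_1-4)$ converges in distribution, and this gives the first condition in \eqref{reg}. For a square real Gaussian matrix, the second condition holds with probability $1-o(1)$ for every fixed $\epsilon>0$. This is the rigidity estimate of Ajanki, Erd\H{o}s and Kr\"uger \cite[Section 1]{AEK}, and it is stated in terms of counting functions in \cite[Theorem 1.1]{GT}. Adding one column changes the counting function by at most $1$.
\end{proof}

The first proposition describes the coefficients $h_k$ near $k=m$. Put $F_0=\log2-\frac12$.

\begin{proposition}\label{prop1}
If $\lambda$ is regular, then
$$
h_m=4^m\exp\big(MF_0+O(M^{3\epsilon})\big).
$$
Moreover $h_k=\big(1+O(M^{-\frac1{25}})\big)4^{k-m}h_m$ whenever $|k-m|\le M^{\frac35}$.
\end{proposition}

For a symmetric matrix $B$ of order $M$, let $B^{(j)}$ be the matrix obtained by deleting row and column $j$, and set
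$$
V(B)=\sum_{j=1}^M|\haf B^{(j)}|^2 .
$$
The second proposition shows that $V$ is essentially determined by the singular values.

\begin{proposition}\label{prop2}
Let $B$ be a fixed complex symmetric matrix of order $M$, let $\lambda$ and $Y$ be attached to it as above, and let $U$ be Haar distributed in the unitary group $U(M)$. Then $\E\, V(UBU^T)=Y$. If $\lambda$ is regular, then
$$
\E\big(V(UBU^T)-Y\big)^2\ll M^{-\frac13+8\epsilon}\,Y^2 .
$$
\end{proposition}

These propositions are proved in Sections 6 and 7. We first deduce the theorems from them.

\section{Proof of Theorem \ref{thm2}}

\noindent As in \cite{Pa}, we expand along the last column:
$$
\haf A=\sum_{j=1}^M A_{j,2n}\haf B^{(j)} .
$$
Almost surely $V(B)>0$. Given $B$, the variable $\xi=\haf A/\sqrt{V(B)}$ is a standard complex Gaussian, and it is therefore independent of $B$.

If $U$ is Haar distributed and independent of $B$, then $UBU^T$ has the same distribution as $B$, and the same singular values. Proposition \ref{prop2} thus shows that $Y$ is the conditional expectation of $|\haf A|^2$ given $\lambda$. In particular,
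\begin{equation}\label{EY}
\E\, Y=(2n-1)!! .
\end{equation}
By Lemma \ref{Wishart}, Proposition \ref{prop2} and Chebyshev's inequality,
$$
\Prob\big(|V(B)/Y-1|>M^{-\frac16+5\epsilon}\big)\le \Prob(\lambda\text{ is not regular})+O(M^{-2\epsilon})=o(1).
$$
Since $\epsilon$ may be taken arbitrarily small, the theorem follows with $\eta=\sqrt{V(B)/Y}-1$.

\section{Proof of Theorem \ref{thm1}}

\noindent Put $L_k=h_k/\E h_k$. By \eqref{EY} we have $Y=(2n-1)!!\,L_m$. So Theorem \ref{thm2} shows that
\begin{equation}\label{reduce}
\log|\haf A|^2-\log(2n-1)!!-\log L_m
\end{equation}
is bounded in probability, and it remains to find the distribution of $\log L_m$. For this we may, by Lemma \ref{Wishart}, take $\lambda$ to be the spectrum of $XX^T/M$. Define
$$
Z=\int_{S^{M-1}}\int_{S^{M}}\exp(\theta\,\sigma^TX\tau)\,d\tau\,d\sigma,\qquad \theta^2=\frac{2M(M+1)}{2M+1},
$$
where the unit spheres carry their uniform probability measures. This is the partition function of the bipartite spherical model with species of sizes $M$ and $M+1$, at the critical inverse temperature $\sqrt2$. The main theorem of Collins-Woodfin and Le \cite{CL}, with limiting ratio of sizes equal to $1$ and at the centre of the critical window, states that
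\begin{equation}\label{CWL}
\frac{\log Z-\frac12\theta^2+\frac1{12}\log M}{\sqrt{\frac16\log M}}
\end{equation}
converges in distribution to a standard real Gaussian. Note that $\frac12\theta^2=\frac12M+O(1)$, and that bounded changes in the centering are immaterial.

We now compare $Z$ with $L_m$. If $g$ is a standard Gaussian vector in ${\mathbb R}^M$, then \eqref{defH} gives
\begin{equation}\label{hkg}
h_k=\frac{1}{(2M)^k\,k!}\,\E_g\|X^Tg\|^{2k}.
\end{equation}
It follows that $\iint(\sigma^TX\tau)^{2k}d\tau\, d\sigma$ is a deterministic multiple of $h_k$. Its expectation is $(2k-1)!!$, since $\sigma^TX\tau$ is a standard Gaussian for fixed $\sigma$ and $\tau$. So it equals $(2k-1)!!\,L_k$. The odd powers integrate to zero, and hence
\begin{equation}\label{Poisson}
e^{-\theta^2/2}Z=\sum_{k=0}^\infty w_kL_k,\qquad w_k=e^{-\theta^2/2}\frac{(\theta^2/2)^k}{k!}.
\end{equation}

The $w_k$ are Poisson probabilities with mean $m+O(1)$, and $\E L_k=1$. Therefore the terms with $|k-m|>M^{\frac35}$ have total expectation $O(M^{-3})$, and with probability $1-o(1)$ they contribute at most $M^{-2}$. On the other hand, by \eqref{CWL}, the left side of \eqref{Poisson} exceeds $M^{-1}$ with probability $1-o(1)$. These terms are thus negligible.

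When $X$ and $g$ are both random, $\|X^Tg\|^2$ is a product of independent $\chi^2$ variables with $M$ and $M+1$ degrees of freedom. So \eqref{hkg} yields, for $|k-m|\le M^{\frac35}$,
$$
\frac{\E h_{k+1}}{\E h_k}=\frac{(M+2k)(M+2k+1)}{2M(k+1)}=4\Big(1+O\Big(\frac1M+\frac{(k-m)^2}{M^2}\Big)\Big).
$$
Hence $\E h_k=(1+O(M^{-\frac15}))4^{k-m}\E h_m$ in this range. If $\lambda$ is regular, Proposition \ref{prop1} now gives $L_k=(1+o(1))L_m$ uniformly in the same range. We conclude from \eqref{Poisson} that $e^{-\theta^2/2}Z/L_m\to1$ in probability. Since $\log M=\log n+O(1)$, Theorem \ref{thm1} follows from \eqref{reduce} and \eqref{CWL}.

\section{Preliminary lemmas}

\subsection{The Marchenko--Pastur potential}

For $0\le z\le\frac14$ and $0\le v<1$ put
$$
F(z)=-\frac12\int\log(1-zx)\,d\nu(x),\qquad z(v)=\frac{1-v}{(2-v)^2},
$$
and
$$
\ell(v)=-\log(4z(v))=\log\frac{(2-v)^2}{4(1-v)},\qquad\text{so that}\qquad \ell'(v)=\frac{v}{(1-v)(2-v)} .
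$$
The function $z(v)$ decreases from $\frac14$ to $0$. The moments of $\nu$ are the Catalan numbers, whose generating function takes the value $2-v$ at $z(v)$. Therefore $zF'(z)=(1-v)/2$ at $z=z(v)$, and integrating gives $F(\frac14)=F_0$. For $|u|\le1$ define
$$
G(u,v)=F(z(v))+\frac{1-u}{2}\,\ell(v).
$$
Differentiating in $v$, we find that
\begin{equation}\label{G}
G(u,v)=F_0+\frac12\int_0^v(y-u)\ell'(y)\,dy .
\end{equation}
Integration by parts then gives, for $0\le u\le1$,
\begin{equation}\label{Guu}
G(u,u)=F_0-\frac12\int_0^u\ell(y)\,dy,
\end{equation}
where $G(1,1)$ means the limit of $G(1,v)$ as $v\to1$. From now on we write
$$
\delta=M^{-\frac13+\epsilon},\qquad\text{so that}\qquad M\delta^3=M^{3\epsilon}.
$$

\begin{lemma}\label{potential}
Let $\lambda$ be regular, and put $\lambda_{2n}=0$. Suppose that $\mu_i\in[\lambda_{2i},\lambda_{2i-1}]$ for $1\le i\le n$, and let $K(z)=\prod_{i=1}^n(1-z\mu_i)^{-1}$. Then $z(\delta)<1/\lambda_1$, and for $0\le z\le z(\delta)$ both $\log H(z)$ and $\log K(z)$ are equal to
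$$
MF(z)+O(M^\epsilon\log M).
$$
\end{lemma}

\begin{proof}
Put $x_0=4+M^{-\frac23+\epsilon}$. We have $1/z(\delta)=4+\delta^2/(1-\delta)\ge x_0+M^{-\frac23}$, which proves the first claim. The function $f(x)=-\frac12\log(1-zx)$ is non-decreasing on $[0,x_0]$, with $f(0)=0$ and $f(x_0)\ll\log M$. By \eqref{reg},
$$
\log H(z)-MF(z)=\int_0^{x_0}f'(x)\Big(\#\{i:\lambda_i>x\}-M\nu((x,\infty))\Big)dx\ll M^\epsilon\log M .
$$
The same argument applies to $\log K(z)=2\sum_i f(\mu_i)$, because $2\#\{i:\mu_i>x\}$ differs from $\#\{i:\lambda_i>x\}$ by at most $1$.
\end{proof}

\subsection{The Fock inner product}

We give polynomials in any finite set of variables $w_1,w_2,\ldots$ the Hermitian inner product for which the monomials are orthogonal and $\|w^\alpha\|^2=\alpha_1!\alpha_2!\cdots$. We use the same norm for power series. Unitary substitutions of the variables preserve this inner product, and real symmetric substitutions are self-adjoint.

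\begin{lemma}\label{Fock}
If $T$ is a complex symmetric matrix of operator norm less than $1$, then
$$
\|\exp(\tfrac12w^TTw)\|^2=\det(I-TT^*)^{-\frac12}.
$$
\end{lemma}

\begin{proof}
By the Takagi factorization we may suppose that $T$ is diagonal and non-negative. Both sides then factor, and in one variable the claim is $\sum_k\binom{2k}{k}4^{-k}T^{2k}=(1-T^2)^{-\frac12}$.
\end{proof}

Let $x$ and $y$ be two vectors of $M$ variables. The homogeneous polynomials of degree $k$ in $x$ form an irreducible representation of $U(M)$, of dimension $D_k=\binom{k+d}{d}$. The polynomials of degree $d$ in $x$ and degree $d$ in $y$, which we call polynomials of bidegree $(d,d)$, form the tensor square of this representation with $k=d$. By Pieri's rule this space is an orthogonal sum $\bigoplus_{J=0}^dS_J$ of inequivalent irreducible representations, where $S_J$ corresponds to the partition $(d+J,d-J)$. Let $\Pi_J$ be the orthogonal projection onto $S_J$. The Jacobi--Trudi formula gives, with $D_{-1}=0$,
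\begin{equation}\label{dim}
\dim S_J=D_{d+J}D_{d-J}-D_{d+J+1}D_{d-J-1}=D_{d+J}D_{d-J}\frac{d(2J+1)}{(d+J+1)(2d-J)} .
\end{equation}
For real $s$ define the substitution
$$
(g_s\Psi)(x,y)=\Psi(x\cosh s+y\sinh s,\ x\sinh s+y\cosh s).
$$
Each $g_s$ is self-adjoint, and $g_sg_{s'}=g_{s+s'}$. We write $P_J$ for the Legendre polynomial of degree $J$.

\begin{lemma}\label{Howe}
If $\Psi$ has bidegree $(d,d)$, then
$$
\langle g_s\Psi,\Psi\rangle=\sum_{J=0}^d\|\Pi_J\Psi\|^2P_J(\cosh2s).
$$
If also $\Psi(x,y)=\Psi(y,x)$, then $\Pi_J\Psi=0$ for odd $J$.
\end{lemma}

\begin{proof}
By the duality between $GL_M$ and $GL_2$ (see \cite[Section 5.6]{GW}), the homogeneous polynomials of degree $2d$ in $(x,y)$ decompose orthogonally as
$$
\bigoplus_{J=0}^d S_J\otimes\big({\det}^{d-J}\otimes\text{Sym}^{2J}{\mathbb C}^2\big).
$$
The part of bidegree $(d,d)$ is obtained by taking, in the second factor, the line spanned by $e_1^Je_2^J$. Weight spaces are orthogonal, and the coefficient of $e_1^Je_2^J$ in $(e_1\cosh s+e_2\sinh s)^J(e_1\sinh s+e_2\cosh s)^J$ is
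$$
\sum_{i=0}^J\binom Ji^2(\cosh s)^{2i}(\sinh s)^{2J-2i}=P_J(\cosh2s).
$$
This proves the formula. The interchange of $x$ and $y$ has determinant $-1$ and fixes $e_1^Je_2^J$, so it acts on $S_J$ by $(-1)^{d-J}$. As $d$ is even, the second assertion follows.
\end{proof}

\section{Proof of Proposition \ref{prop1}}

\noindent The sequence $h_k$ need not be log-concave, but it is an average of log-concave sequences. Indeed, for small $z$ and $a,b\ge0$,
$$
(1-za)^{-\frac12}(1-zb)^{-\frac12}=\frac1\pi\int_0^\pi\Big(1-z\Big(\frac{a+b}2+\frac{a-b}2\cos\phi\Big)\Big)^{-1}d\phi .
$$
Applying this to each pair $\lambda_{2i-1}$, $\lambda_{2i}$ expresses $H(z)$ as an average, with respect to a probability measure, of the functions $K(z)=\sum_ka_kz^k$ of Lemma \ref{potential}. It therefore suffices to prove both assertions for $a_k$, uniformly in the $\mu_i$.

The sequence $a_k$ is a convolution of geometric sequences. So it is log-concave, and it satisfies $a_{k+1}\ge\mu_1a_k$. Since $M\nu((4-\delta^2,4])\gg M^{3\epsilon}$, regularity gives $\mu_1\ge\lambda_2\ge4-\delta^2$.

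Put $z_0=z(2\delta)$, $k_-=M(1-3\delta)/2$ and $k_+=M(1-\delta)/2$. Since $z_0\le z(\delta)$, Lemma \ref{potential} shows that
\begin{align*}
\sum_{k\ge k_+}a_kz_0^k&\le K(z(\delta))\Big(\frac{z_0}{z(\delta)}\Big)^{k_+}\\
&=K(z_0)\exp\Big(M\big(G(\delta,\delta)-G(\delta,2\delta)\big)+O(M^\epsilon\log M)\Big).
\end{align*}
In the same way, comparing $z_0$ with $z(3\delta)$,
$$
\sum_{k\le k_-}a_kz_0^k\le K(z_0)\exp\Big(M\big(G(3\delta,3\delta)-G(3\delta,2\delta)\big)+O(M^\epsilon\log M)\Big).
$$
By \eqref{G}, both differences of values of $G$ are at most $-c\delta^3$ for an absolute constant $c>0$. So both sums are $o(K(z_0))$, and there is an integer $k_0\in(k_-,k_+)$ with $a_{k_0}z_0^{k_0}\ge K(z_0)/M$.

Now suppose that $|k-M/2|\le M\delta/2$, so that $0\le k-k_0\le2M\delta$. As $z_0\mu_1\ge1-O(\delta^2)$, we have
$$
K(z_0)\ge a_kz_0^k\ge(z_0\mu_1)^{k-k_0}a_{k_0}z_0^{k_0}\ge K(z_0)\exp(-O(M^{3\epsilon})).
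$$
Writing $k=M(1-u)/2$ with $|u|\le\delta$, and using Lemma \ref{potential} and \eqref{G}, we obtain
\begin{equation}\label{flat}
\log(4^{-k}a_k)=MG(u,2\delta)+O(M^{3\epsilon})=MF_0+O(M^{3\epsilon}).
\end{equation}
The case $k=m$ is the first assertion.

The left side of \eqref{flat} is a concave function of $k$, and it varies by $O(M^{3\epsilon})$ on an interval of length $M\delta$. On the middle half of that interval its successive differences are therefore $O(M^{3\epsilon}/(M\delta))=O(M^{-\frac23+2\epsilon})$. Summing at most $M^{\frac35}$ such differences gives the second assertion, because $\frac35-\frac23+2\epsilon<-\frac1{25}$.

\section{Proof of Proposition \ref{prop2}}

\subsection{An exact formula for the second moment}

Put $Q(x)=x^TBx/(2\sqrt M)$ and $\psi=Q^m/m!$. Applying Lemma \ref{Fock} to small multiples of $B$ and comparing degrees, we see that $\|\psi\|^2=h_m$. Let $\Phi_j=\prod_{i\ne j}x_i$ for $1\le j\le M$. These are orthonormal polynomials of degree $d$, and we let $R$ be the orthogonal projection onto their span. The coefficient of $\Phi_j$ in $\psi$ is $M^{-m/2}\haf B^{(j)}$, and so
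$$
V(B)=M^m\langle R\psi,\psi\rangle .
$$
Replacing $B$ by $UBU^T$ replaces $\psi(x)$ by $\psi(U^Tx)$. By Schur's lemma,
$$
\E\, V(UBU^T)=M^m\,\frac{\tr R}{D_d}\,h_m=Y,
$$
which is the first assertion.

Suppose now that $\lambda$ is regular. Put $\Psi(x,y)=\psi(x)\psi(y)$ and $p_J=\|\Pi_J\Psi\|^2/h_m^2$. The $p_J$ are non-negative, they sum to $1$, and they vanish for odd $J$ by Lemma \ref{Howe}. We have $V(B)^2=M^{2m}\langle(R\otimes R)\Psi,\Psi\rangle$. As the $S_J$ are irreducible and inequivalent, Schur's lemma gives
\begin{equation}\label{second}
\frac{\E\, V(UBU^T)^2}{Y^2}=\sum_{\substack{0\le J\le d\\ J\text{ even}}}r_Jp_J,\qquad
r_J=\frac{D_d^2}{M^2}\,\frac{\tr\big((R\otimes R)\Pi_J\big)}{\dim S_J}.
\end{equation}
We shall show that $r_J$ is at most $1+o(1)$ on the range that carries almost all the mass of $p_J$, and that beyond this range $p_J$ decays faster than $r_J$ grows.

\subsection{The weights $r_J$}

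Put $t=\cosh2s$. For the monomial $\Phi_{ij}=\Phi_i(x)\Phi_j(y)$, the inner product $\langle g_s\Phi_{ij},\Phi_{ij}\rangle$ factors over the $M$ pairs of variables $(x_l,y_l)$. A factor $x_ly_l$ contributes $t$, and a factor $x_l$ or $y_l$ alone contributes $\cosh s$. So the inner product is $t^d$ if $i=j$, and $t^{d-1}(1+t)/2$ otherwise. Summing Lemma \ref{Howe} over $i$ and $j$, we obtain the polynomial identity
$$
\sum_{J=0}^d\tr\big((R\otimes R)\Pi_J\big)P_J(t)=\frac{M(M+1)}2\,t^d+\frac{M(M-1)}2\,t^{d-1}.
$$
Only the first term on the right is even in $t$. We use the classical expansion
$$
t^d=\sum_{\substack{0\le J\le d\\ J\text{ even}}}\frac{(2J+1)\,d!}{(d-J)!!\,(d+J+1)!!}P_J(t).
$$
Together with \eqref{dim} it gives, for even $J$,
$$
r_J=\frac{M+1}{M}\cdot\frac{2d-J}{2d}\cdot\frac{d!}{(d-J)!!\,(d+J-1)!!}\cdot\frac{D_d^2}{D_{d+J}D_{d-J}} .
$$
Thus $r_0=1+1/M$. For even $J\le d-2$, writing $v=(J+\frac32)/d$, we find that
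\begin{align*}
\frac{r_{J+2}}{r_J}&=\frac{(d+J+2)(2d-J-1)(2d-J-2)}{(d-J-1)(2d+J+1)(2d+J+2)}\\
&=\frac{d(1+v)+\frac12}{d(1-v)+\frac12}\cdot\frac{d^2(2-v)^2-\frac14}{d^2(2+v)^2-\frac14}\le e^{\kappa(v)},
\end{align*}
where
$$
\kappa(v)=\log\frac{(1+v)(2-v)^2}{(1-v)(2+v)^2}=\log\frac{4-3v^2+v^3}{4-3v^2-v^3}.
$$
The function $\kappa$ is non-negative and increasing on $[0,1)$. The essential point is that it vanishes to third order at $0$. Hence, for even $J\le d/2$,
\begin{equation}\label{rsmall}
r_J\le\exp\Big(\frac1M+O\Big(\frac{J^4}{d^3}\Big)\Big).
\end{equation}
For general $J$, we bound the last ratio $r_J/r_{J-2}$ by $4d$, and for $j\le J-4$ we bound $\kappa((j+\frac32)/d)$ by the mean of $\kappa$ over $[(j+2)/d,(j+4)/d]$. This gives, for all even $J\le d$,
\begin{equation}\label{rlarge}
r_J\le8d\,\exp\Big(\frac d2\int_0^{J/d}\kappa(v)\,dv\Big).
\end{equation}

\subsection{The probabilities $p_J$}

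\begin{lemma}\label{tail}
If $0<z_2\le z_1<1/\lambda_1$ and $0\le J\le d$, then
$$
p_J\,h_m^2\le(2J+1)\,\frac{H(z_1)}{z_1^{(d+J)/2}}\,\frac{H(z_2)}{z_2^{(d-J)/2}} .
$$
\end{lemma}

\begin{proof}
Define $\rho>0$ and $s\ge0$ by $\rho^4=z_1z_2$ and $e^{4s}=z_1/z_2$. Recall that
$$
P_J(\cosh2s)=4^{-J}\sum_{i=0}^J\binom{2i}{i}\binom{2J-2i}{J-i}e^{2s(J-2i)}\ge\frac{e^{2sJ}}{2J+1}.
$$
So every term in Lemma \ref{Howe} is non-negative, and
\begin{equation}\label{lower}
\|g_{s/2}\Psi\|^2=\langle g_s\Psi,\Psi\rangle\ge p_Jh_m^2\,\frac{(z_1/z_2)^{J/2}}{2J+1}.
\end{equation}

By Cauchy's formula, $\Psi$ is the mean of $(\alpha\beta)^{-m}\exp(\alpha Q(x)+\beta Q(y))$ over the torus $|\alpha|=|\beta|=\rho$. Applying $g_{s/2}$ to this exponential gives $\exp(\frac12w^TTw)$, where $w=(x,y)$ and
$$
T=C\otimes\frac{B}{\sqrt M},\qquad C=\Gamma\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}\Gamma,\qquad
\Gamma=\begin{pmatrix}\cosh\frac s2&\sinh\frac s2\\ \sinh\frac s2&\cosh\frac s2\end{pmatrix}.
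$$
Let $c_1\ge c_2$ be the eigenvalues of $CC^*$. As $\Gamma$ has determinant $1$ and norm $e^{s/2}$, we have $c_1c_2=\rho^4=z_1z_2$ and $c_1\le\rho^2e^{2s}=z_1$. It follows that $c_1+c_2\le z_1+z_2$, and therefore
$$
(1-c_1\lambda_i)(1-c_2\lambda_i)\ge(1-z_1\lambda_i)(1-z_2\lambda_i)
$$
for every $i$. Since $c_1\lambda_1<1$, Lemma \ref{Fock} applies, and it gives
$$
\|\exp(\tfrac12w^TTw)\|^2=H(c_1)H(c_2)\le H(z_1)H(z_2).
$$
By the triangle inequality, $\|g_{s/2}\Psi\|^2\le(z_1z_2)^{-m}H(z_1)H(z_2)$. Since $m=d/2$, comparison with \eqref{lower} proves the lemma.
\end{proof}

Let $u=J/d$, and suppose that $\delta\le u\le1$. We apply Lemma \ref{tail} with $z_1=z(\delta)$ and $z_2=z(u)$, letting $z_2\to0$ if $u=1$. Since $F$ is bounded and $M=d+1$, Lemma \ref{potential} and \eqref{G} give
$$
\log\frac{H(z_1)}{(4z_1)^{(d+J)/2}}=d\,G(-u,\delta)+O(M^\epsilon\log M)=dF_0+O(du\delta^2).
$$
Here we used that $du\delta^2\gg M^{3\epsilon}$. Similarly, by \eqref{Guu},
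$$
\log\frac{H(z_2)}{(4z_2)^{(d-J)/2}}=dF_0-\frac d2\int_0^u\ell(v)\,dv+O(M^\epsilon\log M).
$$
Proposition \ref{prop1} gives $h_m^2=4^d\exp(2dF_0+O(M^{3\epsilon}))$. We conclude that
\begin{equation}\label{plarge}
p_J\le\exp\Big(-\frac d2\int_0^u\ell(v)\,dv+O(du\delta^2)\Big).
\end{equation}

\subsection{Completion of the proof}

For $0\le v<1$ we have
$$
\ell(v)-\kappa(v)=\log\frac{(2+v)^2}{4(1+v)}\ge\log\Big(1+\frac{v^2}8\Big)\ge\frac{v^2}9 .
$$
If $u=J/d\ge M^\epsilon\delta$, then \eqref{rlarge} and \eqref{plarge} therefore show that
$$
r_Jp_J\le\exp\Big(-\frac{du^3}{54}+O(du\delta^2)\Big)\le\exp\Big(-\frac{M^{6\epsilon}}{100}\Big).
$$
These terms contribute $O(M^{-1})$ to \eqref{second}. For the remaining terms we have $J\le M^{\frac23+2\epsilon}$, and so $r_J\le1+O(M^{-\frac13+8\epsilon})$ by \eqref{rsmall}. Since the $p_J$ sum to $1$, it follows that
$$
\E\, V(UBU^T)^2\le\big(1+O(M^{-\frac13+8\epsilon})\big)Y^2 .
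$$
As $\E\, V(UBU^T)=Y$, this proves Proposition \ref{prop2}.

\end{document}
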